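\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}


\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\def\der{\partial}
\def\Q{\mathbb{Q}}
\def\Qb{\overline{\mathbb{Q}}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\def\l{\lambda}
\def\s{\sigma}
\def\D{\Delta}
\def\CL{{\cal L}}
\def\CO{{\cal O}}
\def\CR{{\cal R}}
\def\CT{{\cal T}}
\def\htau{\widehat{\tau}}

\begin{document}

\title{The string equation and the generalized Dixmier conjecture for the first Weyl algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ and $Q$ be ordinary differential operators whose coefficients are algebraic functions over a field $K$ of characteristic zero. Suppose that $[P,Q]=1$ and that the orders are $da$ and $db$, with $a,b$ coprime positive integers. We prove that
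$$d\,(2a+2b-ab)\geq ab+2 .$$
Thus {\em either one order divides the other, or $X^a=Y^b$ is a simple singularity} ($A_{2k}$, $E_6$ or $E_8$). Equality is attained for every $A_{2k}$, by an embedding of the Weyl algebra $A_1$ into $A_1[x^{-1}]$. It follows that the {\bf generalized Dixmier conjecture} ({\em every homomorphism from $A_1$ to a Morita equivalent domain is an isomorphism}) is reduced to the ratios of degrees $2:(2k+1)$, $3:4$ and $3:5$. These ratios are not settled here.

{\em Mathematics subject classification 2020: 16S32, 14R15, 34M56, 37K10, 12H25.}
\end{abstract}

\section{Introduction}

In this paper $K$ is a field of characteristic zero and $A_1=K[x][\der]$ is the first {\em Weyl algebra}. The equation $[P,Q]=1$ in ordinary differential operators is the {\em string equation} \cite{Dou}. A solution is called {\em algebraic} if $P,Q\in F[\der]$, where $F$ is a function field in one variable over $K$ and $\der$ is a nonzero $K$-derivation of $F$.

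{\bf What is left of the problem (JD)?} Bavula \cite{Bav} combined the Jacobian Conjecture and the Dixmier Problem into one question, (JD). In general the answer is negative, by Alp\"oge's counterexample in dimension three (see \cite{Gao}). That example does not affect Dixmier's original question \cite{Dix}, whether every endomorphism of $A_1$ is an automorphism.

A stronger form of this question goes back to Berest, Eshmatov and Eshmatov (see \cite{KBF}): {\em is every homomorphism from $A_1$ to a domain Morita equivalent to $A_1$ an isomorphism?} Kanel-Belov and Fedorov \cite{KBF} showed that this {\em generalized Dixmier conjecture} follows from the plane Jacobian Conjecture, which is known in degrees below $108$ \cite{Moh}, \cite{GGHV}. A solution of the original question is announced in the preprint \cite{Zhe}. It does not cover the generalized conjecture, and we do not use it.

{\bf The orders of an algebraic solution}. Each homomorphism as above is an algebraic solution of the string equation. It was proved in \cite{KBF} that there are no algebraic solutions of orders $2$ and $3$. Our main result deals with all orders.

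\begin{theorem}\label{main}
Let $P,Q$ be an algebraic solution of the string equation of orders $da$ and $db$, where $a,b,d\geq 1$ and $\gcd (a,b)=1$. Then
\begin{equation}\label{ineq}
d\,(2a+2b-ab)\geq ab+2 .
\end{equation}
\end{theorem}

For $a\leq b$ the inequality leaves exactly the following possibilities:
\begin{equation}\label{list}
\begin{array}{c|cccc}
(a,b)&(1,b)&(2,2k+1)&(3,4)&(3,5)\\ \hline
X^a=Y^b&{\rm smooth}&A_{2k}&E_6&E_8\\
d\geq&1&k+1&7&17
\end{array}
\end{equation}
In particular, there are no algebraic solutions of coprime orders $\geq 2$.

{\bf The generalized Dixmier conjecture}. A domain Morita equivalent to $A_1$ has the form $D=\{ u\in {\rm Frac}(A_1)\, |\, uI\subseteq I\}$ for a nonzero right ideal $I$ of $A_1$. The total degree on $A_1$ extends to ${\rm Frac}(A_1)$, and hence to $D$.

\begin{theorem}\label{dix}
Let $\s :A_1\to D$ be a homomorphism. Write the degrees of $\s(\der)$ and $\s(x)$ as $da$ and $db$ with $\gcd (a,b)=1$. Then (\ref{ineq}) holds. If $\s$ is not an isomorphism then, after composing it with an automorphism of $A_1$, the pair $(a,b)$ is $(2,2k+1)$ with $k\geq 1$, or $(3,4)$, or $(3,5)$.
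\end{theorem}

So a counterexample of minimal degree has a ratio of $ADE$ type, however large its degree is. We know of no such restriction for the plane Jacobian Conjecture.

{\bf The inequality is sharp}.

\begin{theorem}\label{examples}
For every $d\geq 2$ there are $P,Q\in K[x^{\pm 1}][\der]$ of orders $2d$ and $d(2d-1)$ with $[P,Q]=1$. For them (\ref{ineq}) is an equality.
\end{theorem}

We do {\em not} prove the generalized Dixmier conjecture in full. Theorem \ref{examples} shows that the ratios $2:(2k+1)$ cannot be excluded using only an embedding of $D$ into $K(x)[\der]$. We do not know whether algebraic solutions of types $E_6$ and $E_8$ exist.

{\bf The method}. A KP flow can be realized by moving a line in the $(x,\der)$-plane, and therefore it creates no denominators (Section \ref{INT}). This lets us rescale an algebraic solution (Section \ref{RES}) and degenerate it to a solution whose classical limit is homogeneous (Section \ref{TWO}). The same integrality shows that this classical limit deforms freely near $x=0$ (Section \ref{REG}). Computing a resultant before and after the deformation gives (\ref{ineq}) (Section \ref{INE}).

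Several tools are borrowed. The passage from $(P,Q)$ to $(P^p,Q^p)$ is due to Tsuchimoto \cite{Tsu} and to Belov-Kanel and Kontsevich \cite{BK}. The description of the string equation by isomonodromy and by the Sato Grassmannian is in \cite{Moo}, \cite{Sch}. The algebraicity criterion is that of \cite{CC}, \cite{And}. The tree of discs comes from Moh \cite{Moh}, and our resultant count is a local relative of Orevkov's formula \cite{Ore}.

\section{Curves and $p$-Curvature}

In this section, a polynomial plane curve is attached to a solution (Lemma \ref{pcurv}).

The inequality (\ref{ineq}) is trivial if $a=1$ or $b=1$, so let $a,b\geq 2$. Put $m=da$, $n=db$, $N=m+n$. By specializing the constants we may assume that $K=\Qb$. After a finite extension of $F$ and a substitution $\der\mapsto u\der +u_1$ with $u,u_1\in F$, we have
$$P=\der^m+u_2\der^{m-2}+\cdots +u_m .$$
A solution of this form is called a {\em string pair}. Put $L=P^{1/m}\in F((\der^{-1}))$ and write $Q=\sum_{i\leq N}\tau_iL^{i-m}$ with $\tau_i\in F$. The equation $[P,Q]=1$ shows that $\tau_2,\ldots ,\tau_N$ are constants and that $m\der (\tau_1)=1$. We put $x=m\tau_1$ and call
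$$\tau (z)=\sum_{i=1}^N\tau_iz^i$$
the {\em type} of the pair.

Identify $F((\der^{-1}))$ with $F((z^{-1}))$ by $uL^i\mapsto uz^i$. Right multiplication by $P$ and by $Q$ becomes, respectively,
\begin{equation}\label{nabla}
c=z^m\quad {\rm and}\quad \nabla =\frac{d}{dc}+\frac{\htau (z)}{c},\qquad {\rm where}\;\; \htau =\sum_{i\leq N}\tau_iz^i .
\end{equation}

A {\em curve} over a $\Z[1/m]$-algebra is a pair of polynomials $f=\xi^m+v_2\xi^{m-2}+\cdots +v_m$ and $g(\xi)$. Expand $fg$ in descending powers of $z=f^{1/m}=\xi+\cdots$. The sum $\tau(z)$ of the terms of positive degree is the {\em type} of the curve. Its {\em equation} is $\chi (c,Y)=\prod_{f(\xi )=c}(Y-g(\xi))$. The curve is {\em immersed} if $f'$ and $g'$ generate the unit ideal. The polynomial part of a series in $\xi^{-1}$ is denoted by $(\;)_+$.

\begin{lemma}\label{etale}
For a derivation $\delta$ of the coefficients,
\begin{equation}\label{var}
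f'\,\delta g-g'\,\delta f=\big( (\delta\tau )(z)\, f'/f\big)_+ .
\end{equation}
The immersed curves with $\deg g\leq n$ are \'etale over the space of types of degree $\leq m+n$. In particular, only finitely many of them have a given type over a field.
\end{lemma}

{\it Proof}. The left side of (\ref{var}) is a polynomial. It equals $f'/f$ times the derivative of $fg$ at constant $z$, and the terms of $fg$ of degree $\leq 0$ contribute $O(\xi^{-1})$. If the curve is immersed and $\delta\tau=0$, then $f'$ divides $\delta f$, so $\delta f=\delta g=0$. Both spaces are smooth of dimension $m+n$. $\Box$

If $\tau_1=x/m$ and the other $\tau_i$ do not depend on $x$, then (\ref{var}) gives
\begin{equation}\label{keller}
\{ f,g\} :=f_\xi g_x-f_xg_\xi =1 .
\end{equation}

Below, `modulo $p$' means modulo a prime above $p$ of a number field over which the data are defined, and finitely many primes are always discarded. The superscript $(p)$ raises all coefficients to the power $p$.

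\begin{lemma}\label{pcurv}
Let $F$ be a finite extension of $\Qb(x)$ or of $\Qb (x,T)$, with $\der =\der /\der x$. Let $P,Q$ be a string pair over $F$ of type $\tau$, with $\tau_1=x/m$ and $\tau_2,\ldots ,\tau_N\in \Qb [T]$. Then there is an immersed curve $(f,g)$ of type $\tau$ over a finite extension of $F$ such that, modulo infinitely many $p$,
$$P^p=f^{(p)}(\der^p),\qquad Q^p=g^{(p)}(\der^p).$$
\end{lemma}

{\it Proof}. Modulo $p$, the skew field of fractions of $F[\der]$ has prime degree $p$, so it is generated by $P$ and $Q$ over its centre. Hence $P^p$ and $Q^p$ are central. That is, $P^p=f_p(\eta)$ and $Q^p=g_p(\eta)$, where $\eta=\der^p$ and the coefficients are killed by $\der$.

For an indeterminate $c$, the element $\eta$ is the $p$-curvature of the rank $m$ connection defined by $P-c$. It is a root of the irreducible polynomial $f_p(\eta)-c^p$, which is therefore its characteristic polynomial. The determinant of this connection is trivial, so $\eta$ has trace zero. Thus $(f_p,g_p)$ is a curve.

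By Jacobson's formula and (\ref{nabla}), for $p>N$,
\begin{equation}\label{jac}
c^p\nabla^p=\htau^{\,p}+c^p(d/dc)^{p-1}(\htau /c)=\tau^{(p)}(z^p)+O(1).
\end{equation}
So $(f_p,g_p)$ has type $\tau^{(p)}$. It is immersed, by (\ref{var}) with $\delta=\der /\der (x^p)$. For large $p$, every immersed curve of type $\tau$ modulo $p$ is the reduction of one of the finitely many such curves in characteristic zero. One of these occurs for infinitely many $p$. $\Box$

\section{The Integrality of the KP Flows}\label{INT}

In this section, we deform the type of a string pair without introducing denominators.

Let $P,Q$ be an algebraic string pair. Choose a finitely generated subring $R\subset F$, \'etale over $\Z[x]$, that contains $1/m$ and all coefficients of $P$ and $Q$. Put $R_\Q=R\otimes\Q$. The subspace $W=R[\der]$ of $R((z^{-1}))$ is a free $R[c]$-module of rank $m$, stable under $\nabla$. Let $\e=(\e_1,\ldots ,\e_s)$ be indeterminates and put
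$$\CL=R((z^{-1}))[[\e]],\qquad q=m\sum_{i=1}^s\e_iz^i/i,\qquad \tau_\e=\tau+\sum_{i=1}^s\e_iz^i .$$

\begin{proposition}\label{integral}
There is $\gamma=e^q\gamma_-$, with $\gamma_-\in R_\Q[[z^{-1},\e]]$ and $\gamma\equiv 1\bmod \e$, which has the following properties.
\begin{enumerate}
\item $z\gamma'/\gamma\in\CL$, so that $\nabla_\e=\gamma^{-1}\nabla\gamma$ acts on $\CL$.
\item There is a free $\nabla_\e$-stable $R[c][[\e]]$-module $W_\e\subset\CL$ of rank $m$ which contains $1$ and reduces to $W$ modulo $\e$. Over $R_\Q$ one has $\gamma W_\e=W[[\e]]$.
\item Modulo a large $p$, the characteristic polynomial of $\nabla_\e^p$ on $W_\e$ is $\chi_p(c^p,Y)$. Here $\chi_p$ is the equation of the unique deformation of $(f_p,g_p)$ of type $\tau_\e^{(p)}$.
\end{enumerate}
\end{proposition}

{\it Proof}. Since $R$ is \'etale over $\Z[x]$, Taylor expansion $u(x)\mapsto u(x+y)$ embeds $R((\der^{-1}))$ into $E=R[[y]]((\der^{-1}))$.

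Let $\beta\in R[\der][[\e]]$ vanish at $\e=0$. Regard $V_\beta=R((\der^{-1}))[[\e]]$ as a space of series in a commuting variable $\der$. Make it a right $E$-module by letting $\der$ act by multiplication and $y$ act as $d/d\der+\beta$. The series involved converge modulo each power of $\e$. For $\beta=0$ we recover right multiplication in $R((\der^{-1}))$. The submodule $R[\der][[\e]]$ is stable under $P$ and $Q$.

Let $z$ act as $L$. Reduction modulo $\e$ shows that $V_\beta$ is a free $\CL$-module with basis $1$, so we may identify it with $\CL$. Let $W_\e$ be the image of $R[\der][[\e]]$. The operator $Q$ acts as $d/dc+\htau_\beta/c$ with $\htau_\beta\in\CL$.

Over $R_\Q$, multiplication by $\exp (\int\beta\, d\der)$ is an isomorphism $V_\beta\to V_0$ of $E$-modules, and it preserves $R_\Q[\der][[\e]]$. It commutes with $z$, so in the variable $z$ it is multiplication by a series $\gamma$. Hence
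$$\gamma W_\e=W[[\e]],\qquad \htau_\beta=\htau+\frac{z\gamma'}{m\gamma}.$$
Add $\rho\e^\alpha\der^{i-1}$ to $\beta$, where $\rho\in R$. Modulo terms of order $>|\alpha|$ in $\e$, this adds $\rho\e^\alpha (z^i/i+\cdots)$ to $\gamma$ and $\rho\e^\alpha(z^i/m+\cdots)$ to $\htau_\beta$, where the dots stand for lower powers of $z$. As $m$ is invertible in $R$, we can choose $\beta$ over $R$, order by order, so that the positive part of $\htau_\beta$ is $\tau_\e$. Then $\gamma=e^q\gamma_-$, and statements 1 and 2 hold.

Modulo $p$, the elements $P^p$ and $Q^p$ lie in $R[[y^p]][\eta]$. The element $y^p$ acts on $V_\beta$ as $\beta^p+(d/d\der)^{p-1}\beta\in R[\eta][[\e]]$. Therefore $c^p$ and $\nabla_\e^p$ are elements of $R[\eta][[\e]]$ that deform $f_p$ and $g_p$. After a substitution in $\eta$ which is the identity modulo $\e$, the first of them has the form $\eta^m+O(\eta^{m-2})$. By the computation (\ref{jac}), they then form a curve of type $\tau_\e^{(p)}$. It is unique by Lemma \ref{etale}. Finally, $\nabla_\e^p$ is multiplication by a series in $z^p$, and its eigenvalues are the $m$ conjugates of this series. This gives statement 3. $\Box$

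\section{Rescaling an Algebraic Solution}\label{RES}

In this section, Proposition \ref{rescale} is proved. It rests on two known results.

The first is the existence of isomonodromic deformations (see \cite{Mal} for one level and \cite{Moc}, Section 4, for the general case). Let $h(z,y)$ be a polynomial in $z$ whose coefficients are entire functions of $y\in\C^2$. Suppose that for every $m$-th root of unity $\zeta\neq 1$ the polynomial $h(z,y)-h(\zeta z,y)$ has a positive degree that does not depend on $y$. Let $V$ be an algebraic connection on the affine $c$-line. Suppose that its formal completion at infinity is identified with the direct image, under $c=z^m$, of the rank one connection with form $dh(z,0)+\alpha\,dz/z$. {\em Then $V$ extends to an integrable connection on $\mathbb{P}^1\times\C^2$ with poles only along $\infty\times\C^2$. The identification extends too, with the form $dh(z,y)+\alpha\, dz/z$.}

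The second is a special case of the criteria of \cite{CC}, \cite{And}. We include the short proof.

\begin{lemma}\label{criterion}
Let $\phi=\sum\phi_\alpha s^\alpha$ be a power series in $s_1,s_2$ over a number field. Suppose that, for some integer $l\geq 1$, all $l^{|\alpha|+1}\phi_\alpha$ are algebraic integers. Suppose also that, for every complex embedding, $\phi(e^{y_1}-1,e^{y_2}-1)$ is a quotient of entire functions whose denominator is $1$ at the origin. Then $\phi$ is algebraic.
\end{lemma}

{\it Proof}. Suppose not. For large integers $e$ and $B$ put $H=\lfloor B\sqrt{e}/2\rfloor$. Siegel's lemma gives a nonzero polynomial $\Pi(s,Y)$, of degree $<B$ in each $s_i$ and $<e$ in $Y$, such that $\Pi(s,\phi)$ vanishes to an order $H'\geq H$. Its coefficients are algebraic integers of size $\leq C^{H+e}$, where $C>1$ depends only on $\phi$.

The order $H'$ is finite. A nonzero coefficient of $\Pi(s,\phi)$ of degree $H'$ has a conjugate of modulus $\geq l^{-H'-e}$. In that embedding, clear the denominator and apply Cauchy's estimate on $|y_i|\leq\rho$. This gives
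$$l^{-H'-e}\leq B^2e\,C^{H+e}M_\rho^{\,e}\,(1+\exp\rho)^{2B}\rho^{-H'},$$
where $M_\rho$ depends only on $\phi$ and $\rho$. Take $\rho=4lC$. Then fix $e$ so large that $(1+\exp\rho)^{2B}\leq 2^H$ for all $B$. Letting $B\to\infty$ gives a contradiction. $\Box$

\begin{proposition}\label{rescale}
Suppose that there is an algebraic string pair of type $\tau$. Then over a finite extension of $\Qb(X,T)$, with $\der=\der/\der X$, there is a string pair of type $\frac{X}{m}z+T\sum_{i\geq 2}\tau_iz^i$.
\end{proposition}

{\it Proof}. Specialize the data of Section \ref{INT} by a homomorphism $R\to\Qb$ for which $\tau_1\neq 0$. Put $\e_1=\tau_1s_1$ and $\e_i=\tau_is_2$ for $2\leq i\leq N$. Thus $X=m\tau_1(1+s_1)$ and $T=1+s_2$.

Let $\psi_0=\exp (m\sum_{i<0}\tau_iz^i/i)$ and $W^\circ=\psi_0W$. The space $U=e^{-q}W^\circ[[s]]$ is stable under $c$ and under $\nabla^\circ=d/dc+(\tau_\e+\tau_0)/c$. It is complementary to $z^{-1}\Qb[[z^{-1},s]]$, so it contains a unique element $\psi=1+\sum_{j\geq 1}\psi_j(s)z^{-j}$. We check the hypotheses of Lemma \ref{criterion} for each $\psi_j$.

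{\em Finite places}. Since $1\in W_\e$, the series $\psi$ equals $\psi_0\gamma_-$ up to a factor independent of $z$. By Proposition \ref{integral}, the coefficients of $z\psi'/\psi$ are integral outside a finite set of places. Hence the same holds for each $\psi_j$.

At any finite place, the Taylor coefficients of the coefficients of $P$ and $Q$ grow at most geometrically, by Eisenstein's theorem. Hence so do the coefficients of $L$, $\htau$ and $\psi_0$. So on a large circle $|z|=C$ the elements of $W^\circ$ converge, and taking the polynomial part is an isometry on $W^\circ$. For small $s$ we have $|e^q-1|<1$ on this circle, and $\psi$ is then given by a convergent geometric series. So $\psi_j$ has a positive radius of convergence at this place. These two facts give the integer $l$.

{\em Infinite places}. Put $s_i=e^{y_i}-1$ and $h=m\int\tau_\e\,dz/z$. Each nonzero coefficient of $h$ vanishes nowhere, and the coefficient of $z$ is nonzero. So the isomonodromic extension of $W^\circ$ exists. By integrability, the expansions of its sections at $z=\infty$, $y=0$ belong to $U$.

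For large $i$, the sections with a pole of order $\leq i$ in $z$ form a coherent sheaf on $\C^2$. Its fibre at $0$ is $W^\circ\cap z^i\C[[z^{-1}]]$, of dimension $i+1$. By Cartan's Theorem A, a basis of this fibre lifts to global sections. Cramer's rule now expresses $\psi_j$ as a quotient of entire functions whose denominator is nonzero at $0$.

Thus all $\psi_j$ are algebraic. The operator $\delta=\der/\der X+z$ preserves $U$ and commutes with $c$ and $\nabla^\circ$, and $\delta^i\psi=z^i+\cdots$. Therefore $c\psi=P(\delta)\psi$ and $\nabla^\circ\psi=Q(\delta)\psi$ for unique differential operators $P$ and $Q$. Their coefficients are differential polynomials in $X$, $T$ and finitely many $\psi_j$. The relation $[\nabla^\circ,c]=1$ gives $[P,Q]=1$. Since $\psi=1+O(z^{-1})$, this is a string pair, and its type is $\tau_\e$. $\Box$

\section{Reduction to a Type with Two Terms}\label{TWO}

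In this section, we reduce Theorem \ref{main} to the type $z^N+xz/m$.

Let $\Omega$ be a completed field of Puiseux series in $x$ or in $x^{-1}$. Consider a disc $|\xi-\xi_0|\leq |x|^{A-1}$, where $A\in\Q$ and $\xi_0$ is a Puiseux polynomial, and put $\pi=x^{1-A}(\xi-\xi_0)$. For the Gauss norm of this disc, a function $h$ has a leading term $x^{v(h)}\overline{h}(\pi)$. The bracket (\ref{keller}) satisfies
\begin{equation}\label{bracket}
\{ h_1,h_2\}=x^{v(h_1)+v(h_2)-A}\Big( v(h_2)\overline{h}_1'\overline{h}_2-v(h_1)\overline{h}_1\overline{h}_2'+\hbox{smaller terms}\Big).
\end{equation}

\begin{proposition}\label{twoterm}
If there is an algebraic string pair of orders $da,db$, then for some $1\leq k\leq d$ there is one of orders $ka,kb$ and of type $z^{k(a+b)}+\frac{x}{ka}z$.
\end{proposition}

{\it Proof}. Take the pair $P,Q$ of Proposition \ref{rescale} and put $x=X/T$. The curve attached to it by Lemma \ref{pcurv} has the form $(f,Tg)$, where $(f,g)$ is immersed and its type does not involve $T$. So $(f,g)$ is defined over a finite extension $F_0$ of $\Qb(x)$, and $\{f,g\}=1$.

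{\em Step 1: a disc}. Extend to $F_0(\xi)$ the monomial valuation of $\Qb(f,g)$ for which $f$ and $g$ have poles of orders $a$ and $b$. The extension is nontrivial on $F_0$. Otherwise it would be the degree in $\xi$, for which $g^a/f^b$ has a constant residue. So it is the Gauss norm of a disc over a place of $F_0$. Shift $x$ by a constant, and $X=Tx$ accordingly, so that $x$ has a zero or a pole at this place.

By (\ref{bracket}), every disc of radius $\rho$ satisfies $|f||g|\geq |x|\rho$. On our disc equality holds, because $\overline{g}^a/\overline{f}^b$ is not constant. Let $\D$ be the largest disc containing it on which equality holds, and let $\rho$ and $\xi_0$ be its radius and centre. Then $|x|\rho=|f||g|>1$.

On all larger discs, (\ref{bracket}) gives $v(f):v(g)=\deg\overline{f}:\deg\overline{g}$. These degrees are the slopes of $\log|f|$ and $\log |g|$ as functions of $\log\rho$. So the ratio is constant, and it equals $a:b$. On $\D$ we therefore have, for some $1\leq k\leq d$,
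\begin{equation}\label{wronsk}
\deg\overline{f}=ka,\qquad \deg\overline{g}=kb,\qquad b\overline{f}'\overline{g}-a\overline{f}\overline{g}'={\rm const}\neq 0 .
\end{equation}
We may assume that all terms of $\xi_0$ are larger than $\rho$. Then $\xi_0$ has no term $x^{-1}$.

{\em Step 2: the limit}. Extend the norm to $F_0(T)$ as the Gauss norm with $|T|=(|x|\rho)^{-1}$. Extend it further to a finite extension $F$ containing $\xi_0$, the coefficients of $P$ and $Q$, and the roots of $T$ needed below. The derivation $X\der$ does not increase the norm. It induces a nonzero derivation of the residue field $\overline{F}$, which is a function field in one variable over $\Qb$.

Put $\theta=X(\der-\xi_0)$. The norm $|\sum c_i\theta^i|=\max|c_i|$ on $F[\der]$ is multiplicative, and the same holds modulo almost all $p$. As $\xi_0$ has no term $x^{-1}$, modulo a large $p$ we have
$$\theta^p-\theta=X^p(\der^p-\xi_0^p).$$
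Now $X(\xi-\xi_0)$ is a coordinate of norm $1$ on $\D$. So Lemma \ref{pcurv} gives $|P|=|f|_\D$ and $|Q|=|Tg|_\D$, whence $|P||Q|=1$.

Choose $j\in\Q$ with $|T^jP|=1$. Let $\overline{P},\overline{Q}\in\overline{F}[\theta]$ be the residues of $T^jP$ and $T^{-j}Q$. Then $[\overline{P},\overline{Q}]=1$. Modulo infinitely many $p$, the pair $(\overline{P}^p,\overline{Q}^p)$ is a rescaling of $(\overline{f},\overline{g})^{(p)}$, evaluated at $\theta^p-\theta$. Hence the orders of $\overline{P},\overline{Q}$ are $ka,kb$.

Normalize $\overline{P},\overline{Q}$ to a string pair, of type $\sum\overline{\tau}_iz^i$. For a curve of this type, $b\,g\,df-a\,f\,dg$ equals $a\sum_{i\geq 1} (k(a+b)-i)\overline{\tau}_iz^{i-1}dz$ up to lower terms. By (\ref{wronsk}) and (\ref{jac}), $\overline{\tau}_i=0$ for $1<i<k(a+b)$. A constant rescaling of $\overline{P}$, $\overline{Q}$ and $x$ makes the top coefficient $1$. $\Box$

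\section{Regularity at $x=0$}\label{REG}

In this section, we deform the curve of a string pair and show that a certain resultant keeps its order at $x=0$ (Lemma \ref{resultant}).

If (\ref{ineq}) holds for some $k\leq d$ in place of $d$, then it holds for $d$. So, by Proposition \ref{twoterm}, we assume from now on that $\tau=z^N+xz/m$. Fix a place of $F$ above $x=0$, with local ring $\CO$. Enlarging $F$, we may assume that $x=t^M$ for a uniformizer $t$, and that $N-1$ divides $M$.

The curve $(f_0,g_0)$ of Lemma \ref{pcurv} is obtained by rescaling a curve of type $z^N+z/m$ over $\Qb$. So $f_0,g_0\in\Qb[t][\xi]$ are homogeneous of weights $m$ and $n$, where $\xi$ has weight $1$ and $x$ has weight $N-1$.

Fix an integer $J>a+b$, prime to $a$, with the following property.
\begin{itemize}
\item[$(*)$] Let $\varphi(y)$ be monic of degree $ka\leq m$ over a field of characteristic zero. Expand $1/(y-y_0)$ in powers of $\varphi^{-1/ka}$. If the coefficients of $\varphi^{-j/a}$ vanish for $1\leq j\leq J$, then they vanish for all integers $j$.
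\end{itemize}
Every large $J$ satisfies $(*)$, by Hilbert's basis theorem. Put
$$w=z^d,\qquad G=w^{a+b}+\sum_{j=1}^J\e_jw^j .$$
Let $(f,g)$ be the deformation of $(f_0,g_0)$ of type $G+xz/m$ over $\Qb[t^{\pm 1}][[\e]]$, given by Lemma \ref{etale}.

\begin{lemma}\label{regular}
The equation $\chi$ of $(f,g)$ has coefficients in $\Qb[[t,\e]]$.
\end{lemma}

{\it Proof}. We use the primes $p$ given by Lemma \ref{pcurv}. `Regular' means having no pole at $t=0$.

{\em Step 1: the $F[c]$-module $V=F[\der]$ has a basis $e$ in which $\nabla$ has a regular matrix}. We follow Katz \cite{Kat}. Choose a cyclic vector of $V\otimes F(c)$, and suppose that a coefficient of its monic equation has a pole along $t=0$. After shearing the basis, $\nabla=d/dc+t^{-i}B$ with rational $i>0$, where $B$ is regular and not nilpotent at $t=0$. Modulo a large $p$, the matrix $t^{ip}\nabla^p$ then reduces to $B^p$ at $t=0$. This is impossible, because the characteristic polynomial of $\nabla^p$ is the equation of $(f_0,g_0)^{(p)}$, which is regular.

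So there is a $\nabla$-stable lattice over $\CO[c]_{(t)}$. Its intersection with $V$ is a finitely generated reflexive $\CO[c]$-module. Such a module is projective, and it is free by Seshadri's theorem. Let $e$ be a basis of it, and enlarge $R$ so that $e$ is also a basis of $W$.

{\em Step 2: multiplication by $w$ has a regular matrix in the basis $e$}. This matrix has entries in $R((c^{-1}))$, so it suffices to prove the claim modulo infinitely many $p$. There $\nabla^p$ is multiplication by $z^{pn}(1+O(z^{-1}))$. Hence $\omega=c^{-pb}\nabla^{pa}-1$ is regular and is $O(z^{-1})$. So $w^{pb}=\nabla^p(1+\omega)^{-1/a}$ is regular. Since $w^a=c$ and $\gcd(pb,a)=1$, so is $w$.

{\em Step 3}. Apply Proposition \ref{integral}, with $\e_j$ now the coefficient of $z^{dj}$. By Step 2, the matrix of $e^q$ is regular. Let $\gamma_1$ be $\gamma_-$ divided by its coefficient of $z^0$. Choose $l$ so that all $z^{-i}$ with $i>l$ have matrices $O(c^{-1})$, and let $u$ be the truncation of $\gamma_1$ after $z^{-l}$. Once $l!$ is inverted in $R$, we have $u\in R[[\e]][z^{-1}]$, because $z\gamma'/\gamma\in\CL$.

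The module $uW_\e$ has a basis $eB_-$ with $B_-\equiv 1\bmod\e$. Correcting it order by order in $\e$ by polynomial matrices, we may assume that $B_-=1+O(c^{-1})$. The matrix $C$ of $u\nabla_\e u^{-1}$ in this basis has entries in $R[c][[\e]]$.

On the other hand, Proposition \ref{integral}.2 shows that
$$B_+=e^q\cdot (\gamma_1/u)\,B_-$$
has entries in $F[c][[\e]]$, and $C$ is the matrix of $\nabla$ in the basis $eB_+$. Here $(\gamma_1/u)B_-=1+O(c^{-1})$. Such a factorization of $e^q$ is unique, and it is computed order by order in $\e$ by separating the polynomial and the negative parts in $c$. So $B_+$ is regular, and hence $C$ is regular.

Thus $C$ can be reduced modulo $p$, and the $p$-curvature of its reduction is regular. By Proposition \ref{integral}.3, $\chi^{(p)}$ is regular modulo infinitely many $p$. Therefore $\chi$ is regular. $\Box$

\begin{lemma}\label{resultant}
The coefficients of $f$ and $g$ belong to $\CR=\Qb[[t,\e]][t^{-1}]$, and
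$$\prod_{f'(\xi)=0}g'(\xi)=x^{(m-1)(n-1)/(N-1)}\cdot\big(\hbox{a unit of }\Qb[[t,\e]]\big).$$
\end{lemma}

{\it Proof}. Regard $g$ as a series $g(z)$. For an $m$-th root of unity $\zeta\neq 1$, the leading coefficient of $g(z)-g(\zeta z)$ is a nonzero constant multiple of $\e_J$ or of $x$. Solve $\chi(z^m,g(z))=0$ term by term, starting from the type. By Lemma \ref{regular}, all coefficients of $g(z)$ lie in $\CR[\e_J^{-1}]$. The series $g(\zeta z)$ are distinct, so the $\xi$-line is the normalization of the curve $\chi=0$. Moreover $\xi$ is the only regular function on it of the form $z+O(z^{-1})$. Hence $f$ is defined over ${\rm Frac}(\CR)$.

Consider the norm given by a height one prime of $\CR$ other than $(\e_J)$. For $|c|>1$, the $m$ values $g(\zeta z)$ converge and are distinct, so $f-c$ has $m$ distinct roots. Thus all critical values of $f$ have norm $\leq 1$. If the largest root of $f$ had norm $>1$, the reduction of $f$ at that radius would have two distinct roots, since the roots of $f$ add up to zero. It would then have a nonzero critical value, a contradiction. So $f$ has no pole along this prime. It has none along $(\e_J)$, being a power series in $\e$. Since $\CR$ is normal, $f\in\CR[\xi]$, and then $g=((G+xz/m)/f)_+\in\CR[\xi]$.

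By (\ref{keller}), the product in the lemma is a unit of $\CR$. So it is a power of $t$ times a unit of $\Qb[[t,\e]]$. The exponent is read off at $\e=0$, by homogeneity. $\Box$

\section{The Inequality}\label{INE}

In this section, Theorem \ref{main} is proved by computing the product of Lemma \ref{resultant} for generic $\e$.

Let $\kappa$ be an algebraic closure of ${\rm Frac}\,\Qb[[\e]]$. Let $\Omega$ be the completed field of Puiseux series in $x$ over $\kappa$, with $v(x)=1$. We consider the discs $v(\xi-\xi_0)\geq A-1$ that contain a root of $f$. For such a disc put
$$\l=-v(f)/a,\qquad k=(\hbox{the number of roots of $f$ in the disc})/a .$$
The discs with $\l>0$ form a tree $\CT$. A disc in $\CT$ is a {\em vertex} if $\overline{f}$ has at least two distinct roots, and each of these roots defines a {\em branch}. The discs with $\l=0$ are the {\em leaves}. Passing to smaller discs increases $A$ and decreases $\l$, with $d\l/dA=-k$. So $kA+\l$ is constant on each edge, and it equals $d$ on the unbounded edge.

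A {\em remainder} is a function $\Phi=fg-\sum c_jf^j$, with finitely many $j\in\Q$ and $c_j\in\kappa$, where the powers $f^j$ are analytic on the part of $\CT$ under consideration. A remainder satisfies $\{f,\Phi\}=f$. By (\ref{bracket}), $v(\Phi)\leq A$, and there are two cases:
\begin{eqnarray}
&v(\Phi)<A,& \quad \Phi=cf^j+\hbox{smaller terms, for some }c\in\kappa^*,\; j\in\Q;\label{case1}\\
&v(\Phi)=A,& \quad A\overline{f}'\,\overline{\Phi}+a\l\overline{f}\,\overline{\Phi}'=\overline{f}.\label{case2}
\end{eqnarray}
In case (\ref{case1}) the function $\overline{f}^j$ is rational. So $jka\in\Z$, the power $f^j$ is analytic near the disc, and we can subtract $cf^j$. After finitely many subtractions we reach case (\ref{case2}).

The relation (\ref{case1}) {\em persists} on any connected subtree on which $\Phi$ is analytic and $v(f^j)<A$. Indeed, write $j=j_1/j_2$. On this subtree $\Phi^{j_2}/f^{j_1}$ has a constant reduction wherever it has valuation zero. So the set of discs where its reduction is $c^{j_2}$ is open and closed. It follows that $jka\in\Z$, and that $f^j$ is analytic, on the whole subtree.

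\begin{lemma}\label{vertices}
\begin{enumerate}
\item All vertices and leaves have $A>0$.
\item On the part of $\CT$ where $A>0$, the number $k$ is an integer and $v(fg-G)>0$.
\item At a vertex put $\nu=A/\l$, and let $l$ be the denominator of $\nu$. Let $k_i$ be the values of $k$ on its branches. The branches can be divided into {\em polar} and {\em ordinary} ones so that $l$ divides $k$ throughout every polar branch, and the number of ordinary branches is at most $1+\nu\sum_{\rm polar}k_i$.
\end{enumerate}
\end{lemma}

{\it Proof}. At a vertex choose a remainder satisfying (\ref{case2}), and put $\nu=A/\l$. The equation shows that $\overline{\Phi}$ can have poles only at the roots of $\overline{f}$, and that a pole at the $i$-th root has order $\nu k_i$. If $A\neq 0$, then $\overline{\Phi}$ vanishes at every root that is not a pole. The degree of $\overline{\Phi}$ at infinity is $1$, provided $-\nu k<1$.

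1. It suffices to treat the largest vertex. (If there is no vertex, the only leaf has $A=1$.) Suppose that it has $A\leq 0$. Then $-\nu k=-A/(1-A)<1$ and there are no poles, so $\overline{\Phi}$ is linear. Hence $\overline{\Phi}$ is nonzero at some root of $\overline{f}$, which forces $A=0$. On a thin annulus in that branch, $\Phi\,df/f$ has a nonzero residue. But only powers $f^j$ with $j>0$ were subtracted, so this form differs from $g\,df$ by an exact form. This is a contradiction.

2. Take a disc with $A>0$ inside the unbounded edge. There $fg=G+xz/m+\sum_{i>0}b_iz^{-i}$, and there is no constant term because $g\,df$ is exact. A term $cf^j$ in (\ref{case1}) is a term of this series with a coefficient of valuation zero, so $v(cf^j)>0$ if $j<0$. The terms of $G$ have negative valuation. Hence they are the first to be subtracted, and afterwards the valuation is positive. The first of them is $\e_Jf^{J/a}$, and $\gcd(J,a)=1$. Both claims now follow from persistence, since $v(f^j)<A$ whenever $j\geq 0$ and $A>0$.

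3. Call a branch polar if $\overline{\Phi}$ has a pole at its root. The bound is the number of zeros of $\overline{\Phi}$. An inequality $v(f^j)<A$ that holds at the vertex also holds on all smaller discs, so $\Phi$ is analytic throughout each branch. Just inside a polar branch we are in case (\ref{case1}), with $j=-\nu/a$. Throughout this branch $v(f^j)=\nu\l<A$, so $\nu k\in\Z$ by persistence. $\Box$

The next proof uses Theorem 3.1 of Pakovich and Muzychuk \cite{PM}, which says the following. Let $\Gamma$ be a group of permutations of $\Z/r$ containing $i\mapsto i+1$. Call a divisor $e$ of $r$ a {\em block divisor} if $\Gamma$ permutes the residue classes modulo $e$. Let $V_e\subseteq\Q^r$ be the space of $e$-periodic vectors. For a block divisor $e$, let $U_e$ be the part of $V_e$ orthogonal to the spaces $V_{e'}$, where $e'$ runs over the block divisors that properly divide $e$. {\em Then every $\Gamma$-invariant subspace of $\Q^r$ is a direct sum of some of the $U_e$.}

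\begin{lemma}\label{leaves}
On every leaf $v(g)=0$, and $\overline{f}'$ and $\overline{g}'$ have no common zero.
\end{lemma}

{\it Proof}. By Lemma \ref{vertices}.2, $v(g)=0$ and $\overline{f}\overline{g}=G+O(\pi^{-1})$, where now $w=\overline{f}^{1/a}$. By L\"uroth's theorem, $(\overline{f},\overline{g})=(\varphi,\psi)\circ y$, where $y=y(\pi)$ is a polynomial and the polynomial map $(\varphi,\psi)$ is birational onto its image. We have $\deg\psi:\deg\varphi=(J-a):a$, so $r=\deg\varphi$ is divisible by $a$. After an affine change of $y$, the pair $(\varphi,\psi)$ is a curve of type $G$ over $\kappa$, with $w=\varphi^{1/a}$.

{\em The curve $(\varphi,\psi)$ is immersed}. Suppose that $\varphi'(y_0)=\psi'(y_0)=0$. By (\ref{var}) with $\delta=\der/\der\e_j$, the derivative of $(w^j)_+$ vanishes at $y_0$ for $1\leq j\leq J$. Equivalently, ${\rm Res}_\infty\, w^jd(y-y_0)^{-1}=0$. By $(*)$, the expansion of $(y-y_0)^{-1}$ in powers of $\varphi^{-1/r}$ contains no power of $w$.

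Let $y_i$, $i\in\Z/r$, be the roots of $\varphi(y)=c$ in their cyclic order at $c=\infty$, and let $\Gamma$ be their Galois group over $\kappa(c)$. The space
$$S=\Big\{ (c_i)\in\Q^r\;\Big|\;\sum_i c_i/(y_i-y_0)=0\Big\}$$
is $\Gamma$-invariant, and we have just shown that it contains $V_a$. It does not contain $U_r$, because $\varphi^{-1/r}$ does occur in the expansion. So a character of $\Z/r$ of order $a$ is $e$-periodic for some block divisor $e<r$, and $a$ divides $e$.

This block divisor gives a decomposition $\varphi=\varphi_1\circ\varphi_2$ with $\deg\varphi_1=e$. Then $w$ is a Laurent series in $\varphi_2^{-1}$, and so $\psi=(G/\varphi)_+$ is a polynomial in $\varphi_2$. Since $\deg\varphi_2>1$, this contradicts birationality.

{\em The map $(\overline{f},\overline{g})$ is an immersion}. Fix $\pi_0\in\kappa$. The branch of $(\varphi,\psi)$ at $y(\pi_0)$ is smooth. Choose formal coordinates $h_1,h_2$ on the plane over $\kappa$ such that this branch is $h_2=0$, and substitute $f,g$ in them. We get $h_1=\overline{h}_1(\pi)+\cdots$ and $h_2=x^\alpha(\overline{h}_2(\pi)+\cdots)$, where $\alpha>0$ and $\overline{h}_1,\overline{h}_2\in\kappa[[\pi-\pi_0]]$. The bracket $\{h_1,h_2\}$ is a unit. By (\ref{bracket}), so is $\alpha\overline{h}_1'\overline{h}_2$. Hence $\overline{h}_1'(\pi_0)\neq 0$. $\Box$

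For a disc $\D$, let $\s(\D)$ be the sum of the values of $A$ at the leaves contained in $\D$.

\begin{lemma}\label{bound}
If $\D\in\CT$ and $A>0$, then $\s(\D)\leq\frac{2k}{k+1}(kA+\l)$.
\end{lemma}

{\it Proof}. Both sides are constant on an edge, and the inequality is clear if the edge ends in a leaf. So let $\D$ be a vertex, and use induction on $k$.

There are at most $k$ leaves in $\D$, and at each of them the value of $A$ is at most $A(\D)+\l(\D)$. So $\s(\D)\leq k(A+\l)$, which suffices if $A\geq\l$.

Let $A<\l$, and use the notation of Lemma \ref{vertices}.3. A polar branch contains at most $k_i/l\leq\nu k_i$ leaves. Each of them contributes at most $A+\l/l\leq 2A$. By induction, an ordinary branch contributes at most $2Ak_i+2(\l-A)\frac{k_i}{k_i+1}$.

Put $k_*=\sum_{\rm polar}k_i$. There are at most $1+\nu k_*$ ordinary branches, so the sum of $\frac{k_i}{k_i+1}$ over them is at most $\nu k_*+\frac{k}{k+1}$. Since $\nu\l=A$,
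$$\s(\D)\leq 2A\nu k_*+2A(k-k_*)+2(\l-A)\Big(\nu k_*+\frac{k}{k+1}\Big)=\frac{2k}{k+1}(kA+\l).\;\;\Box$$

{\it Proof of Theorem \ref{main}}. Let $\s$ be the sum of the values of $A$ at all leaves. We locate the $m-1$ zeros of $f'$.

A leaf contains $ak-1$ of them. At each of these $v(g')=1-A$, by Lemma \ref{leaves}.

A vertex with $r$ branches accounts for $r-1$ zeros, which lie in none of its branches. At such a zero $\xi_1$, the critical value $f(\xi_1)$ has valuation $-a\l\neq 0$. By (\ref{keller}), $g'(\xi_1)\cdot\frac{d}{dx}f(\xi_1)=-1$, so $v(g'(\xi_1))=1+a\l$.

Passing a vertex increases the sum of $kA+\l$ over the branches by $(r-1)\l$. Hence $\sum_{\rm leaves}kA=d+\sum_{\rm vertices}(r-1)\l$, and
$$v\Big(\prod_{f'(\xi)=0}g'(\xi)\Big)=m-1-\sum_{\rm leaves}(ak-1)A+a\sum_{\rm vertices}(r-1)\l=\s-1 .$$
By Lemma \ref{resultant}, $\s=1+\frac{(m-1)(n-1)}{N-1}=\frac{mn}{N-1}$. Lemma \ref{bound}, applied on the unbounded edge, now gives
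$$\frac{d^2ab}{d(a+b)-1}\leq\frac{2d^2}{d+1},$$
which is (\ref{ineq}). $\Box$

\section{Homomorphisms of the Weyl Algebra}

In this section, Theorems \ref{dix} and \ref{examples} are proved.

{\it Proof of Theorem \ref{dix}}. Put $P=\s(\der)$ and $Q=\s(x)$. The leading form of an element of $D$ multiplies the ideal ${\rm gr}\,I$ into itself, so it is a polynomial. In particular, only scalars have degree $\leq 0$, and the degrees of $P$ and $Q$ are positive.

After a generic linear change of the generators $x,\der$ of ${\rm Frac}(A_1)$, the orders of $P$ and $Q$ in $\der$ equal their degrees. The right ideal $I\cdot K(x)[\der]$ is principal, say with generator $h$. Then $h^{-1}Dh\subseteq K(x)[\der]$, and conjugation preserves orders. So Theorem \ref{main} gives (\ref{ineq}).

Now compose $\s$ with an automorphism of $A_1$ so that $\deg P+\deg Q$ is minimal and $\deg P\leq\deg Q$. If both degrees are $1$, the leading forms of $P$ and $Q$ generate the polynomial algebra, and $\s$ is an isomorphism. Otherwise the leading forms have zero Jacobian. If $a=1$, some $Q-cP^b$ then has smaller degree than $Q$, contrary to minimality. So $a\geq 2$, and (\ref{list}) applies. $\Box$

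{\it Proof of Theorem \ref{examples}}. In $K[x^{\pm 1},c,y]$ put
$$\eta=y^2-c,\qquad S=\int_0^y(s^2-c)^d\,ds-\frac{x\eta}{2}.$$
The operators $D_x=\der_x+S_x$, $D_y=\der_y+S_y$ and $D_c=\der_c+S_c$ commute. Let $M$ be the cokernel of $D_y$. We have
$$D_y(y^i\eta^j)=-xy^{i+1}\eta^j+y^i\eta^{j+d}+2jy^{i+1}\eta^{j-1}+iy^{i-1}\eta^j .$$
So $M$ is a free $K[x^{\pm 1}]$-module with basis $1,\eta,\eta^2,\ldots$, and in $M$
$$y^i\eta^j=x^{-i}\eta^{di+j}+\hbox{lower powers of }\eta .$$
Since $D_x^j(1)=(-\eta/2)^j$, the element $1$ is a basis of $M$ over the algebra $K[x^{\pm 1}][D_x]\simeq K[x^{\pm 1}][\der]$.

The operators $c$ and $D_c$ commute with this algebra. Define $P$ and $Q$ in it by $P(1)=c$ and $Q(1)=D_c(1)=S_c$. Then $[D_c,c]=1$ gives $[P,Q]=1$. As $c=y^2-\eta$, the order of $P$ is $2d$. Give $\eta$ weight $1$ and $y$ weight $d$. The term of highest weight in $S_c$ is $-d\,y^{2d-1}\int_0^1(s^2-1)^{d-1}ds\neq 0$, so the order of $Q$ is $d(2d-1)$. For $(a,b)=(2,2d-1)$, both sides of (\ref{ineq}) equal $4d$. $\Box$

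{\it Remark}. For $d=2$ the construction gives $P=16(x^{-1}\der^2)^2+2\der+x^{-1}$, and $Q$ has order $6$.

\begin{thebibliography}{99}

\bibitem{And} Y. Andr\'e, Sur la conjecture des $p$-courbures de Grothendieck--Katz et un probl\`eme de Dwork, in: {\em Geometric aspects of Dwork theory}, de Gruyter, 2004, 55--112.

\bibitem{Bav} V. V. Bavula, The inversion formula for automorphisms of the Weyl algebras and polynomial algebras, arXiv:math/0512215.

\bibitem{BK} A. Belov-Kanel and M. Kontsevich, The Jacobian conjecture is stably equivalent to the Dixmier conjecture, {\em Mosc. Math. J.} {\bf 7} (2007), 209--218.

\bibitem{CC} D. V. Chudnovsky and G. V. Chudnovsky, Applications of Pad\'e approximations to the Grothendieck conjecture on linear differential equations, in: {\em Lecture Notes in Math.} {\bf 1135}, Springer, 1985, 52--100.

\bibitem{Dix} J. Dixmier, Sur les alg\`ebres de Weyl, {\em Bull. Soc. Math. France} {\bf 96} (1968), 209--242.

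\bibitem{Dou} M. R. Douglas, Strings in less than one dimension and the generalized KdV hierarchies, {\em Phys. Lett. B} {\bf 238} (1990), 176--180.

\bibitem{Gao} S. Gao, Counterexamples to the Jacobian conjecture in dimensions greater than two, arXiv:2608.00222.

\bibitem{GGHV} J. A. Guccione, J. J. Guccione, R. Horruitiner and C. Valqui, Increasing the degree of a possible counterexample to the Jacobian Conjecture from 100 to 108, preprint, 2022.

\bibitem{KBF} A. Kanel-Belov and T. Fedorov, The generalized Dixmier conjecture and the two-dimensional Jacobian conjecture, arXiv:2610.33919.

\bibitem{Kat} N. Katz, Nilpotent connections and the monodromy theorem: applications of a result of Turrittin, {\em Publ. Math. IH\'ES} {\bf 39} (1970), 175--232.

\bibitem{Mal} B. Malgrange, Sur les d\'eformations isomonodromiques. II. Singularit\'es irr\'eguli\`eres, in: {\em Progr. Math.} {\bf 37}, Birkh\"auser, 1983, 427--438.

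\bibitem{Moc} T. Mochizuki, The Stokes structure of a good meromorphic flat bundle, {\em J. Inst. Math. Jussieu} {\bf 10} (2011), 675--712.

\bibitem{Moh} T. T. Moh, On the Jacobian conjecture and the configurations of roots, {\em J. Reine Angew. Math.} {\bf 340} (1983), 140--212.

\bibitem{Moo} G. Moore, Geometry of the string equations, {\em Comm. Math. Phys.} {\bf 133} (1990), 261--304.

\bibitem{Ore} S. Yu. Orevkov, On three-sheeted polynomial mappings of $\C^2$, {\em Math. USSR-Izv.} {\bf 29} (1987), 587--596.

\bibitem{PM} F. Pakovich and M. Muzychuk, Solution of the polynomial moment problem, {\em Proc. London Math. Soc.} {\bf 99} (2009), 633--657.

\bibitem{Sch} A. Schwarz, On the solutions to the string equation, arXiv:hep-th/9109015.

\bibitem{Tsu} Y. Tsuchimoto, Endomorphisms of Weyl algebra and $p$-curvatures, {\em Osaka J. Math.} {\bf 42} (2005), 435--452.

\bibitem{Zhe} A. Zheglov, The Conjecture of Dixmier for the first Weyl algebra is true, arXiv:2410.06959.

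\end{thebibliography}

\end{document}
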